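\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\cangle}{\overline{\angle}}
\newcommand{\gp}[3]{({#1}\,|\,{#2})_{#3}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Convex cores and Tits boundaries]{Convex cores and Tits boundaries for Coxeter groups and right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a Coxeter group act geometrically on an arbitrary $\CAT(0)$ space. We prove that each special subgroup acts cocompactly on a closed convex subset, which answers a question of Ruane. We also prove that the Tits boundary is independent of the space, up to an equivariant map that is a homotopy equivalence. The second result holds as well for groups commensurable with right-angled Artin groups, and for groups hyperbolic relative to groups of these two kinds. For all of these groups it answers a question of Fern\'os, Futer and Hagen.
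\end{abstract}

\maketitle

\section{Introduction}

A group may act geometrically (that is, properly and cocompactly by isometries) on many different $\CAT(0)$ spaces. Croke and Kleiner \cite{CK00} found a right-angled Artin group for which the visual boundaries of these spaces are not all homeomorphic. Features that do not depend on the space were studied by Bestvina \cite{Bes96}, Bowers--Ruane \cite{BR96}, Ruane \cite{Rua99}, Hruska--Kleiner \cite{HK05}, Xie \cite{Xie05} and others.

We consider two questions of this kind. The first is due to Ruane and is recorded in Bestvina's problem list \cite{Bes04}. In the Davis complex, every special subgroup of a Coxeter group acts cocompactly on a closed convex subset. Is this true in every $\CAT(0)$ space on which the Coxeter group acts geometrically? The second concerns the Tits boundary $\partial_TX$. Fern\'os, Futer and Hagen \cite[Question 1.3]{FFH} ask for which groups $G$ any two geometric actions have Tits boundaries related by a homotopy equivalence that commutes with $G$ up to homotopy. Our theorem answers the first question, and it answers the second for a large class of groups.

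\begin{main}
Let $G$ act geometrically on proper $\CAT(0)$ spaces $X$ and $Y$.
\begin{enumerate}
\item If $G$ is a Coxeter group, then each special subgroup acts cocompactly on the closed convex hull of any of its orbits in $X$.
\item Suppose that $G$ is hyperbolic relative to a finite collection $\PP$, possibly $\PP=\{G\}$, and that each member of $\PP$ is a Coxeter group or is commensurable with a right-angled Artin group. Then there is a $G$--equivariant map $\partial_TX\to\partial_TY$ that is a homotopy equivalence. If each member of $\PP$ is a Coxeter group or has finite index in a right-angled Artin group, then the homotopy inverse and the homotopies can also be chosen $G$--equivariant.
\end{enumerate}
\end{main}

Hosaka \cite{Hos} proved (1) for reflection actions, in which the fixed set of each reflection cuts $X$ into two convex halves. For general actions, Mihalik and Tschantz \cite{MT} proved that special subgroups have quasiconvex orbits. Quasiconvexity controls the geodesics between orbit points, but the convex hull is obtained by adding geodesics infinitely many times.

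Part (2) was known when $X$ is a cube complex and $Y$ is obtained from it by changing edge lengths \cite[Theorem B]{FFH}. The boundary is also known to be well defined for certain direct products \cite{BR96,Rua99} and for groups with isolated flats \cite{HK05}. For $2$--complexes, Xie \cite{Xie05} proved an invariance theorem for the union of the circles in the Tits boundary. In (2) there is no restriction on dimension, and $X$ and $Y$ need not be complexes. When both are cube complexes, (2) and \cite[Theorem A]{FFH} show that their simplicial boundaries are homotopy equivalent, equivariantly up to homotopy. This is the other half of \cite[Question 1.3]{FFH} for our groups.

The difficulty in (2) is that a quasi-isometry sends a ray to a path that need not converge at infinity. Taking a limit along an ultrafilter still gives a continuous map of Tits boundaries, as in work of Kent and Ricks \cite{KR}. We compare $X$ with the standard complex of the group and show that going there and back moves each boundary point through an angle less than $\pi$. The homotopies then run along Tits geodesics. For Coxeter groups the angle bound comes from half-spaces. For right-angled Artin groups the half-spaces need not be quasiconvex in $X$, and we have to follow a geodesic through flats until it has made progress that cannot be undone.

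Some examples show the limits of the theorem. Part (1) is false for right-angled Artin groups. Indeed, if the action of $F_2\times\ZZ$ on the product of a tree and a line is sheared by a nonzero homomorphism $F_2\to\RR$, then the orbits of $F_2$ are not quasiconvex (compare \cite{BR96}). In part (2) one cannot ask for an equivariant homeomorphism, even for the Croke--Kleiner group; see Qing \cite{Qin13} and the discussion in \cite[Section 1.2]{FFH}.

Nor is (2) a consequence of quasi-isometry alone. In the universal cover of the punctured plane, give the regions
\[Z_k=\{\,(r,\theta)\mid r\geq1,\ k\log r\leq\theta\leq(k+1)\log r\,\}\]
their length metrics. They are $\CAT(0)$, and adding $\log r$ to $\theta$ is a bi-Lipschitz map $Z_0\to Z_1$. The only geodesic ray from the tip of $Z_1$ follows the inner spiral, so $\partial_TZ_1$ is a point. In $Z_0$ the radial rays contribute a half-line to the Tits boundary and the spiral contributes an isolated point.

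We do not decide whether the conclusion of (2) holds for every $\CAT(0)$ group.

\section{Some properties of angles and limit sets}

This section collects the facts about angles that we need and defines the maps between boundaries. All $\CAT(0)$ spaces are assumed to be proper.

\begin{defn}
Let $X$ be a $\CAT(0)$ space with base point $o$. For $\xi\in\partial X$, we write $\xi(t)$ for the unit speed ray from $o$ to $\xi$. We denote the comparison angle by $\cangle_o(x,y)$ and the angle metric on $\partial X$ by $\angle$. The \emph{Tits boundary} $\partial_TX$ has the topology induced by $\angle$. Limits of sequences in $X\cup\partial X$ refer to the cone topology, which is compact and metrizable.
\end{defn}

\begin{lem}[Chapters II.1 and II.9, \cite{BH99}]\label{angles}
Let $\xi,\eta\in\partial X$.
\begin{enumerate}
\item The angle $\cangle_o\bigl(\xi(t),\eta(t)\bigr)$ is nondecreasing in $t$ and tends to $\angle(\xi,\eta)$. The identity map $\partial_TX\to\partial X$ is continuous.
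\item If $x_n\to\xi$ and $y_n\to\eta$ with $x_n,y_n\in X$, then $\angle(\xi,\eta)\leq\liminf\cangle_o(x_n,y_n)$. The function $\angle$ is lower semicontinuous in the cone topology.
\item If $\angle(\xi,\eta)<\pi$, then $\xi$ and $\eta$ are joined by a unique geodesic in $\partial_TX$, which depends continuously on its endpoints. Its midpoint is the limit of the midpoints of the segments $[\xi(t),\eta(t)]$.
\end{enumerate}
\end{lem}

We estimate angles by means of the Gromov product
\[\gp{w}{x}{o}=\tfrac12\bigl(d(o,w)+d(o,x)-d(w,x)\bigr),\]
which is $1$--Lipschitz in $w$.

\begin{lem}\label{product}
Let $w,x\in X$ be different from $o$.
\begin{enumerate}
\item We have $1+\cos\cangle_o(w,x)\geq 2\gp{w}{x}{o}/d(o,w)$.
\item If $p\in[o,w]$ and $d(o,p)=\lambda\,d(o,w)$, then $\gp{p}{x}{o}\geq\lambda\gp{w}{x}{o}$.
\item If $d(o,[w,x])\geq h\geq0$, then $\gp{w}{x}{o}\geq h^2/\bigl(4\,d(o,w)\bigr)$.
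\end{enumerate}
\end{lem}

\begin{proof}
Put $a=d(o,w)$, $b=d(o,x)$ and $c=d(w,x)$. The left side of (1) equals $(a+b-c)(a+b+c)/(2ab)$, and $a+b+c\geq2b$. Statement (2) follows from the convexity of $d(\cdot,x)$.

By the $\CAT(0)$ inequality it is enough to prove (3) in the Euclidean plane. Let $q$ be the point of $[w,x]$ nearest to $o$, and let $s=d(w,q)$. Then $a^2\geq s^2+h^2$ and $b\geq c-s$. Hence $a+b-c\geq a-s\geq h^2/(2a)$.
\end{proof}

\begin{defn}
A subset $Q\subset X$ is \emph{quasiconvex} if all geodesics with endpoints in $Q$ lie in a fixed metric neighborhood of $Q$. Its \emph{limit set} $\Lambda Q$ is the set of its accumulation points in $\partial X$, with the topology induced from $\partial_TX$. If $Q$ is quasiconvex, then every ray ending in $\Lambda Q$ stays at bounded distance from $Q$.
\end{defn}

\begin{lem}\label{homotopy}
Let $Q$ be quasiconvex, and let $F,F'\colon Z\to\Lambda Q$ be continuous maps with $\angle\bigl(F(z),F'(z)\bigr)<\pi$ for all $z$. Then $F$ and $F'$ are homotopic in $\Lambda Q$. The homotopy is equivariant if $F$ and $F'$ are.
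\end{lem}

\begin{proof}
Move at constant speed along the geodesic from $F(z)$ to $F'(z)$. By Lemma~\ref{angles}(3) and quasiconvexity, its midpoint lies in $\Lambda Q$. The same then holds for all its dyadic points, and $\Lambda Q$ is closed.
\end{proof}

Fix a nonprincipal ultrafilter $\omega$ on the positive integers. The next definition is a version, for quasiconvex subsets, of the maps of Kent and Ricks \cite{KR}.

\begin{defn}
Let $Q\subset X$ and $Q'\subset X'$ be quasiconvex, and let $\phi\colon Q\to Q'$ be a quasi-isometry. Given $\xi\in\Lambda Q$, choose $q_n\in Q$ with $d\bigl(q_n,\xi(n)\bigr)$ bounded, and set
\[\partial\phi(\xi)=\lim\nolimits_\omega\phi(q_n)\in\Lambda Q'.\]
\end{defn}

\begin{lem}\label{map}
The map $\partial\phi$ is continuous. It does not change if we change $o$ or the points $q_n$, or move $\phi$ by a bounded amount. In particular, it is equivariant whenever $\phi$ is equivariant up to bounded error.
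\end{lem}

\begin{proof}
Sequences at bounded distance have the same limits at infinity, which gives the last two statements. Let $K$ be the multiplicative constant of $\phi$, and let $q_n$ and $q'_n$ be chosen for $\xi$ and $\xi'$. Up to additive constants, $\phi(q_n)$ and $\phi(q'_n)$ are at distance at least $n/K$ from the base point and at most $Kn\,\angle(\xi,\xi')$ from each other. By Lemma~\ref{angles}(2), the angle $\theta$ between $\partial\phi(\xi)$ and $\partial\phi(\xi')$ satisfies $2\sin(\theta/2)\leq K^2\angle(\xi,\xi')$.
\end{proof}

\section{The connection between geodesics and Tits boundaries}

Here we reduce the comparison of Tits boundaries to two inequalities for finite geodesics. Let a group $H$ act geometrically on a $\CAT(0)$ space $\Sigma$. Later $\Sigma$ will be a Davis complex or the universal cover of a Salvetti complex.

\begin{defn}
Let $H$ act properly by semisimple isometries on a $\CAT(0)$ space $X$. A \emph{model} is a quasi-isometric embedding $f\colon\Sigma\to X$ with quasiconvex image such that $d\bigl(f(hy),hf(y)\bigr)$ is bounded independently of $h\in H$ and $y\in\Sigma$.
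\end{defn}

\begin{rem}\label{orbits}
The identity of $\Sigma$ is a model. If $H$ is a subgroup of a group acting geometrically on $X$ and has a quasiconvex orbit, then the orbit map gives a model. Indeed, geometric actions are semisimple, and the orbit map is a quasi-isometric embedding by the \v{S}varc--Milnor argument.
\end{rem}

\begin{defn}
Let $f$ be a model. There is a constant $R$, which we fix, with the following property. If $\sigma\colon[0,\ell]\to X$ is the unit speed geodesic from $f(x)$ to $f(y)$, then there is a continuous path $\tau\colon[0,\ell]\to\Sigma$ from $x$ to $y$ such that $d\bigl(f\tau(s),\sigma(s)\bigr)\leq R$ for all $s$. To build $\tau$, use quasiconvexity at times spaced at most $1$ apart and join the resulting points by geodesics. We call any such path a \emph{trace} from $x$ to $y$.
\end{defn}

For the identity model, geodesics are traces. We ignore pairs with $f(x)=f(y)$, since such points are uniformly close and our estimates are trivial for them.

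\begin{lem}\label{displacement}
For each model there is a constant $L$ such that, for every trace $\tau$, every $h\in H$ and all $s_1\leq s\leq s_2$,
\[d\bigl(\tau(s),h\tau(s)\bigr)\leq L\max_{i=1,2}d\bigl(\tau(s_i),h\tau(s_i)\bigr)+L.\]
\end{lem}

\begin{proof}
The function $s\mapsto d\bigl(\sigma(s),h\sigma(s)\bigr)$ is convex. It agrees with $d\bigl(\tau(s),h\tau(s)\bigr)$ up to multiplicative and additive constants that depend only on the model.
\end{proof}

\begin{defn}
A model $f$ is \emph{aligned} if there are $c,C>0$ such that the following hold for all $o,x\in\Sigma$.
\begin{enumerate}
\item[(A)] If $w\in[o,x]$, then $\gp{fw}{fx}{fo}\geq c\,d(o,w)-C$.
\item[(B)] If $z$ lies on a trace from $o$ to $x$ and $w\in[o,z]$, then $\gp{w}{x}{o}\geq c\,d(o,w)-C$.
\end{enumerate}
\end{defn}

\begin{prop}\label{criterion}
Let $f\colon\Sigma\to X$ and $f'\colon\Sigma\to X'$ be aligned models, and let $g\colon f(\Sigma)\to\Sigma$ be a quasi-inverse of $f$. Then there are $H$--equivariant homotopies
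\[\partial f'\circ\partial g\simeq\partial(f'g),\qquad \partial f\circ\partial g\simeq\mathrm{id},\qquad \partial g\circ\partial f\simeq\mathrm{id}.\]
In particular, $\partial(f'g)\colon\Lambda f(\Sigma)\to\Lambda f'(\Sigma)$ is an $H$--equivariant homotopy equivalence, with equivariant inverse and homotopies.
\end{prop}

\begin{proof}
Use the base points $o$, $fo$ and $f'o$. By Lemmas~\ref{homotopy} and~\ref{map}, it suffices to show that the two maps in each pair are everywhere at angle less than $\pi$. Below, $C'$ denotes constants independent of $t$ and $n$.

Let $\xi\in\Lambda f(\Sigma)$, and choose $x_n\in\Sigma$ with $d\bigl(fx_n,\xi(n)\bigr)$ bounded. Put
\[\zeta=\partial g(\xi)=\lim\nolimits_\omega x_n,\qquad \eta=\partial(f'g)(\xi)=\lim\nolimits_\omega f'x_n.\]
For a fixed integer $t$, the point $\zeta(t)$ is within $1$ of $[o,x_n]$ for $\omega$--almost all $n$. For these $n$, condition (A) gives $\gp{f'\zeta(t)}{f'x_n}{f'o}\geq ct-C'$. By Lemma~\ref{product}(1), there is $\theta<\pi$ such that for each large $t$,
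\[\cangle_{f'o}\bigl(f'\zeta(t),f'x_n\bigr)\leq\theta\quad\text{for $\omega$--almost all $n$.}\]
Choose $t_k\to\infty$ with $f'\zeta(t_k)\to\partial f'(\zeta)$. Then choose $n_k$ such that this inequality holds for $(t_k,n_k)$ and $f'x_{n_k}\to\eta$. Lemma~\ref{angles}(2) gives $\angle\bigl(\partial f'(\zeta),\eta\bigr)\leq\theta$. This proves the first homotopy. The second is the case $f'=f$.

For the third, let $\zeta\in\partial\Sigma$ and $\xi=\partial f(\zeta)$. Let $\tau_n$ be a trace from $o$ to $\zeta(n)$, and put $z_m=\lim_\omega\tau_n(m)\in\Sigma$. The distances $d\bigl(fz_m,\xi(m)\bigr)$ are bounded, so the point $\zeta'=\partial g(\xi)$ equals $\lim_\omega z_m$. Given $t$, the point $\zeta'(t)$ is within $1$ of $[o,z_m]$ for some $m$. It is therefore within $2$ of $[o,\tau_n(m)]$ for $\omega$--almost all $n$. For these $n$, condition (B) gives $\gp{\zeta'(t)}{\zeta(n)}{o}\geq ct-C'$. As before, it follows that $\angle(\zeta',\zeta)<\pi$.
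\end{proof}

\section{Some properties of half-spaces of Coxeter groups}

In this section $(W,S)$ is a Coxeter system with $S$ finite, $H=W$, and $\Sigma$ is the Davis complex with its $\CAT(0)$ metric. We show that every model is aligned, and we bound the convex hulls of half-spaces.

The following facts can be found in \cite{Dav08}. The vertices of $\Sigma$ form a free orbit $Wo_0$. The fixed set $M_r$ of a reflection $r$ is a \emph{wall}. It divides $\Sigma$ into two closed convex \emph{half-spaces} $\hs$ and $\hs^*$, which meet in $M_r$ and are exchanged by $r$. We have $d(y,ry)=2\,d(y,M_r)$. A wall \emph{separates} two points if no half-space of that wall contains both. The number of walls separating two vertices is their distance in the word metric.

\begin{lem}\label{chain}
There is $\lambda\geq1$ with the following properties. Any $y,y'\in\Sigma$ are separated by at least $d(y,y')/\lambda-\lambda$ walls. Among any $k$ walls separating $y$ from $y'$ there are $m\geq k/\lambda$ whose half-spaces containing $y'$ form a chain $\hs_1\supset\dots\supset\hs_m$ with
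\[d(\hs_i^*,\hs_j)\geq (j-i)/\lambda-1\qquad(i\leq j).\]
\end{lem}

\begin{proof}
By properness and cocompactness, the number of walls meeting a unit ball is uniformly bounded. The first statement follows by moving $y$ and $y'$ to nearby vertices.

For the second we use a well-known coloring of the walls (see \cite{DJ99}). Let $W_0$ be a torsion-free normal subgroup of finite index in $W$. If $\gamma\in W_0$ and $\gamma M_r$ meets $M_r$, then $r\gamma r\gamma^{-1}$ lies in $W_0$ and fixes a point. So it is trivial, and $\gamma M_r=M_r$. There are finitely many $W_0$--orbits of walls, so a definite fraction of the given walls are pairwise disjoint. Their half-spaces containing $y'$ are nested. A path from $\hs_i^*$ to $\hs_j$ meets $j-i+1$ of these walls, which gives the inequality.
\end{proof}

The next lemma is close to the arguments of Mihalik and Tschantz \cite{MT}.

\begin{lem}\label{halfspace}
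For each model there is $D$ such that every trace with endpoints in a half-space $\hs$ lies in the $D$--neighborhood of $\hs$.
\end{lem}

\begin{proof}
Let $M_r$ be the wall of $\hs$. If $\tau(s)\notin\hs$, then $\tau$ meets $M_r$ both before and after time $s$. Lemma~\ref{displacement} gives $2\,d(\tau(s),M_r)=d\bigl(\tau(s),r\tau(s)\bigr)\leq L$.
\end{proof}

\begin{prop}\label{coxeter}
Every model of a Coxeter group is aligned.
\end{prop}

\begin{proof}
In both conditions we may assume that $d(o,w)$ is large. Lemma~\ref{chain} gives a chain $\hs_1\supset\dots\supset\hs_m\ni w$ whose walls separate $o$ from $w$, where $m$ is at least a fixed positive multiple of $d(o,w)$.

Suppose that $w\in[o,x]$. Since $\hs_m^*$ is convex and contains $o$ but not $w$, we have $x\in\hs_m$. By Lemma~\ref{halfspace}, a trace from $w$ to $x$ stays at distance at least $(m-1)/\lambda-1-D$ from $o$. Thus $d(fo,[fw,fx])$ is at least a fixed positive multiple of $d(o,w)$. Condition (A) follows from Lemma~\ref{product}(3).

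Now suppose that $z$ lies on a trace from $o$ to $x$ and that $w\in[o,z]$. Then $z\in\hs_m$. Let $j=\lceil m/2\rceil$. Since $m$ is large, $d(z,\hs_j^*)>D$. Since $o\in\hs_j^*$, Lemma~\ref{halfspace} shows that $x\notin\hs_j^*$. Hence $[w,x]$ lies in $\hs_j$, which is at distance at least $(j-1)/\lambda-1$ from $o$. Condition (B) follows from Lemma~\ref{product}(3).
\end{proof}

To control convex hulls, we enlarge a half-space to a set that is exactly convex. Hruska and Ruane \cite{HR} use convex separating sets for a similar purpose in the setting of graphs of groups.

\begin{lem}\label{hull}
Let $W$ act geometrically on $X$ and let $p\in X$. Let $g\colon X\to\Sigma$ be a quasi-isometry, equivariant up to bounded error, with $g(p)=o_0$. There is $D$ such that, for every half-space $\hs$, the map $g$ sends the closed convex hull of $\{\,wp\mid wo_0\in\hs\,\}$ into the $D$--neighborhood of $\hs$.
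\end{lem}

\begin{proof}
Choose $K$ such that $d\bigl(g(wp),wo_0\bigr)\leq K$ for all $w\in W$, and $d(gq,gq')\leq K$ whenever $d(q,q')\leq1$. Let $M_r$ be the wall of $\hs$. The quantities $d(q,rq)$ and $d(gq,M_r)$ agree up to multiplicative and additive constants independent of $r$. Hence there are $E$ and $D$, independent of $r$, such that the closed convex set
\[B=\{\,q\in X\mid d(q,rq)\leq E\,\}\]
contains every $q$ with $d(gq,M_r)\leq K$, and $g(B)$ lies in the $D$--neighborhood of $M_r$.

Let $U=B\cup g^{-1}(\hs)$. Then $g(U)$ lies in the $D$--neighborhood of $\hs$. If $wo_0\in\hs$, then $g(wp)$ is in $\hs$ or within $K$ of $M_r$, so $wp\in U$. It remains to show that $U$ is closed and convex.

If $d(q,q')\leq1$ and exactly one of $gq$ and $gq'$ lies in $\hs$, then $q,q'\in B$. Therefore $X-B$ is the disjoint union of the two open sets $U-B$ and $X-U$. In particular $U$ is closed. Suppose that a geodesic $\sigma$ with endpoints in $U$ has a point $\sigma(s)\notin U$. Let $J$ be the component of $\sigma^{-1}(X-B)$ containing $s$. By connectedness $\sigma(J)\subset X-U$, so $J$ contains neither endpoint of the domain. Thus both ends of $J$ are mapped into $B$. This contradicts the convexity of $B$.
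\end{proof}

\section{Some properties of geodesics for right-angled Artin groups}

Our aim in this section is the analogue of Proposition~\ref{coxeter} for right-angled Artin groups. Let $A$ be such a group with $N$ standard generators, and let $\Sigma$ be the universal cover of its Salvetti complex (see \cite{Cha07}). Let $H$ be a normal subgroup of finite index $m$ in $A$.

\begin{defn}
A \emph{standard element} is a conjugate $u=gvg^{-1}$ of a standard generator $v$, which is called its \emph{label}. The centralizer $A_{\st(v)}$ of $v$ is generated by $v$ and the generators adjacent to it. Let $P_u$ be the convex subcomplex spanned by $gA_{\st(v)}$. It is a product with a line along which $u$ translates. The edges of $P_u$ labelled $v$, and their dual hyperplanes, are said to have \emph{type} $u$.

Let $h_u\colon\Sigma\to\RR$ be the nearest point projection to $P_u$ followed by the projection to this line, normalized to take integer values on vertices. Two standard elements $u,u'$ are \emph{adjacent} if their labels are adjacent and $P_u$ meets $P_{u'}$.
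\end{defn}

\begin{lem}\label{cubes}
The following hold.
\begin{enumerate}
\item The function $h_u$ is locally constant outside $P_u$. Its level sets are convex, and those at half-integers are the hyperplanes of type $u$.
\item The $\ell^1$ metric is $d_1(y,y')=\sum_u|h_u(y)-h_u(y')|$, and $d\leq d_1\leq\sqrt N\,d$.
\item If $u\neq u'$ are not adjacent, then $h_{u'}$ is constant on $P_u$.
\item For each vertex $y$, we have $d_1(y,u^my)=m+2\,d_1(y,P_u)$.
\item Let $S$ be a set of pairwise adjacent standard elements. Then $P_S=\bigcap_{u\in S}P_u$ is nonempty and has a direct factor $\RR^S$ with coordinates $h_u$, $u\in S$. For each vertex $y$, we have $d_1(y,P_S)\leq\sum_{u\in S}d_1(y,P_u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each hyperplane has exactly one type, and a cube with an edge of type $u$ lies in $P_u$. The function $h_u$ is constant on all other cubes. Together with the convexity of half-spaces this gives (1) and (2). The type of an edge of $P_u$ is equal or adjacent to $u$, which gives (3).

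For (4), the projections of $y$ and $u^my$ to $P_u$ are at distance $m$. No hyperplane separates both $y$ and $u^my$ from $P_u$, because the geodesic between them crosses a hyperplane of type $u$ and so meets $P_u$. Counting hyperplanes gives the formula.

For (5), the Helly property for convex subcomplexes gives a common vertex $g$. Then $P_S$ is spanned by $g\bigcap A_{\st(v)}$, where $v$ runs over the labels of $S$, and this gives the factor $\RR^S$. By the Helly property again, a hyperplane separating $y$ from $P_S$ separates $y$ from some $P_u$.
\end{proof}

For $y\in P_S$ and $V\in\RR^S$ we write $y+V$ for the translate of $y$ in the factor $\RR^S$. This translation does not change $h_u$ for $u\notin S$. Let $Z_S\leq H$ be the free abelian group generated by the elements $u^m$, $u\in S$. Given a model $f\colon\Sigma\to X$, the Flat Torus Theorem \cite[II.7.1]{BH99} says that $\Min(Z_S)\subset X$ is a nonempty closed convex set of the form $X_S\times\mathbb E^{|S|}$. The group $Z_S$ acts trivially on $X_S$ and as a lattice of translations on the second factor.

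\begin{lem}\label{affine}
For each model there is $C$ such that the following holds for all $S$ and all $y\in P_S$. There are a flat $F=\{*\}\times\mathbb E^{|S|}\subset\Min(Z_S)$ and an affine bijection $a\colon\RR^S\to F$ with $d\bigl(f(y+V),a(V)\bigr)\leq C$ for all $V\in\RR^S$.
\end{lem}

\begin{proof}
A subgroup of $H$ that centralizes $Z_S$ acts cocompactly on $P_S$. Hence $f(P_S)$ lies at bounded distance from $\Min(Z_S)$. The bound is uniform, because there are finitely many $H$--orbits of sets $S$. Let $p\in\Min(Z_S)$ be nearest to $f(y)$, and let $F$ be the flat through $p$. Take $a$ to be the $Z_S$--equivariant affine map with $a(0)=p$. The estimate holds on $m\ZZ^S$ since $f$ is equivariant up to bounded error, and therefore it holds on $\RR^S$.
\end{proof}

\begin{defn}
Let $\tau\colon[0,\ell]\to\Sigma$ be a trace starting at $o$. A \emph{$D$--schedule} for $\tau$ is a family of compact, possibly empty, intervals $I_u\subset[0,\ell]$ such that $\tau^{-1}(P_u)\subset I_u$ and $d(\tau(s),P_u)\leq D$ for all $s\in I_u$. We say that $u$ is \emph{finished} at time $s$ if $I_u\subset[0,s]$. In that case $h_u\circ\tau$ is constant on $[s,\ell]$. The \emph{finished length} at time $s$ is
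\[\mu(s)=\sum_{u\text{ finished at }s}\bigl|h_u(\tau(s))-h_u(o)\bigr|.\]
\end{defn}

\begin{lem}\label{schedule}
For each model there is $D$ such that every trace has a $D$--schedule. If $z$ lies on a trace from $x$ to $y$ and $d(z,P_u)>D$, then $h_u(z)$ equals $h_u(x)$ or $h_u(y)$. If in addition $x\in P_u$, then $h_u(z)=h_u(y)$.
\end{lem}

\begin{proof}
Let $I_u$ be the smallest interval containing $\tau^{-1}(P_u)$. Lemma~\ref{displacement} with $h=u^m$ and Lemma~\ref{cubes}(4) bound $d(\tau(s),P_u)$ on $I_u$. If $s\notin I_u$, then $\tau$ avoids $P_u$ on $[0,s]$ or on $[s,\ell]$, and Lemma~\ref{cubes}(1) applies.
\end{proof}

The next lemma is the main step. If the finished length is small at some time, then the geodesic is running almost inside a flat. It keeps its direction until one of the large coordinates is finished.

\begin{lem}\label{extend}
Fix a model $f$ and a constant $D$. Consider a sequence of traces $\tau\colon[0,\ell]\to\Sigma$ with initial points $o$ and $D$--schedules, and a sequence of times $t\leq\ell$ tending to infinity. (The index of the sequence is suppressed.) After passing to a subsequence, there are a constant $\kappa>0$ and times $e\in[t,\ell]$ such that:
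\begin{enumerate}
\item $\mu(e)\geq\kappa e$;
\item for every model $f'$, the point $f'\tau(t)$ is at distance $o(t)$ from the point lying a fraction $t/e$ of the way along $[f'o,f'\tau(e)]$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\limsup\mu(t)/t>0$, take $e=t$. So assume that $\mu(t)=o(t)$.

Write $\Delta_u=h_u(\tau(t))-h_u(o)$. If $\Delta_u\neq0$ and $u$ is not finished at time $t$, then $t\in I_u$. The number of such $u$ is uniformly bounded, since each $P_u$ comes within $D$ of $\tau(t)$. Enumerate them, and pass to a subsequence along which their number is constant and each ratio $\Delta_u/t$ converges. Let $S$ consist of those with nonzero limit. Then
\begin{equation}\label{small}
\sum_{u\notin S}|\Delta_u|=o(t).
\end{equation}
The set $S$ is nonempty, because $d(o,\tau(t))$ is comparable to $t$.

We claim that the elements of $S$ are eventually pairwise adjacent. Suppose that distinct $u,u'\in S$ are not. Consider the first time at which $\tau$ meets $P_u\cup P_{u'}$, and say that it meets $P_u$ at that time. Up to then $h_{u'}$ has the value $h_{u'}(o)$, so by Lemma~\ref{cubes}(3) it has this value on all of $P_u$. Since $d(\tau(t),P_u)\leq D$, we get $|\Delta_{u'}|\leq D$. This is impossible for large $t$.

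Let $e=\min_{u\in S}\max I_u$. By Lemma~\ref{cubes}(5), both $\tau(t)$ and $\tau(e)$ are at bounded distance from $P_S$. Take a point of $P_S$ near $\tau(t)$ and translate it in $\RR^S$ to a point $y$ with $h_u(y)=h_u(o)$ for all $u\in S$. By \eqref{small} and Lemma~\ref{cubes}(2), we have $d(o,y)=o(t)$. Let $F$ and $a$ be given by Lemma~\ref{affine} for $y$, and let $\sigma$ be the geodesic in $X$ followed by $\tau$. Then $\sigma(0)$ is within $o(t)$ of $a(0)$, the point $\sigma(t)$ is at bounded distance from $F$, and $\sigma(e)$ is at bounded distance from some $q\in\Min(Z_S)$.

By convexity of the metric, the point a fraction $t/e$ of the way along $[a(0),q]$ is within $o(t)$ of $\sigma(t)$, and hence of $F$. In the product $\Min(Z_S)$, the distance to $F$ is a linear function along $[a(0),q]$. Therefore $d(q,F)=(e/t)\,o(t)=o(e)$. Choose $V\in\RR^S$ with $d\bigl(\sigma(e),a(eV)\bigr)=o(e)$. Convexity now gives $d\bigl(\sigma(t),a(tV)\bigr)=o(t)$. Returning to $\Sigma$, we have
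\begin{equation}\label{straight}
d(o,y)=o(t),\qquad d\bigl(\tau(t),y+tV\bigr)=o(t),\qquad d\bigl(\tau(e),y+eV\bigr)=o(e).
\end{equation}

The middle estimate shows that $V_u=\Delta_u/t+o(1)$ is bounded away from $0$ for each $u\in S$. Some $u\in S$ is finished at time $e$. The last estimate gives $\mu(e)\geq|V_u|\,e-o(e)$, which proves (1).

Finally, apply Lemma~\ref{affine} to $f'$ and $y$ to get an affine map $a'$. By \eqref{straight}, the points $f'o$, $f'\tau(t)$ and $f'\tau(e)$ are within $o(t)$, $o(t)$ and $o(e)$ of $a'(0)$, $a'(tV)$ and $a'(eV)$ respectively. Convexity of the metric gives (2).
\end{proof}

\begin{rem}\label{transfer}
By Lemma~\ref{product}(2), conclusion (2) implies that for any points $x\in\Sigma$,
\[\frac{\gp{f'\tau(t)}{f'x}{f'o}}{t}\ \geq\ \frac{\gp{f'\tau(e)}{f'x}{f'o}}{e}-o(1).\]
So a linear lower bound for a Gromov product at time $e$ gives one at time $t$.
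\end{rem}

We now check the two conditions in turn.

\begin{lem}\label{condA}
Every model $f$ satisfies {\rm(A)}.
\end{lem}

\begin{proof}
Otherwise there is a sequence of triples with $w\in[o,x]$, $t=d(o,w)\to\infty$ and $\gp{fw}{fx}{fo}=o(t)$. Let $\tau\colon[0,\ell]\to\Sigma$ be the geodesic from $o$ to $x$. It is a trace for the identity model, with schedule $I_u=\tau^{-1}(P_u)$. Apply Lemma~\ref{extend} and put $w'=\tau(e)$. By Remark~\ref{transfer} with $f'=f$, we reach a contradiction if $\gp{fw'}{fx}{fo}/e$ is eventually bounded away from $0$. This is clear when $e=\ell$, so assume that $e<\ell$.

At any point of $\Sigma$, at most $N$ of the functions $h_u$ take a noninteger value. Hence at least $\kappa e-2N$ hyperplanes whose types are finished at time $e$ separate $o$ from $w'$. Some $k\geq\kappa e/N-2$ of them have the same label, and these are pairwise disjoint. Let $J$ be the last one crossed by $\tau$, and let $u$ be its type. Let $J^-$ and $J^+$ be its closed half-spaces containing $o$ and $w'$ respectively. Disjoint hyperplanes are at distance at least $1$, so $d(o,J^+)\geq k-1$.

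Let $s=\max I_u$, so that $s\leq e<\ell$. Just after time $s$, the geodesic $\tau$ lies in an open cube not contained in $P_u$. The closed cube has a vertex in $P_u$. It therefore has an edge whose label is neither equal nor adjacent to the label of $u$. Let $u'$ be the type of this edge. Then $\tau(s)\in P_u\cap P_{u'}$. The value $b=h_{u'}(\tau(s))$ is an integer, whereas $h_{u'}$ takes no integer value on the open cube. Since level sets are convex, $h_{u'}\circ\tau\neq b$ on $(s,\ell]$.

By Lemma~\ref{cubes}(3), the function $h_u$ equals $h_u(\tau(s))=h_u(w')$ on $P_{u'}$. So $P_{u'}$ is disjoint from $J^-$, and $h_{u'}$ is constant on $J^-$. Its value there is $b$, because $J\subset P_u$ and $h_{u'}$ is constant on $P_u$. Thus
\begin{equation}\label{beyond}
P_{u'}\cup\{\,y\mid h_{u'}(y)\neq b\,\}\subset J^+.
\end{equation}

Let $D$ be given by Lemma~\ref{schedule} for $f$, and let $z$ lie on a trace for $f$ from $w'$ to $x$. We know that $h_{u'}(x)\neq b$. If $s<e$ then $h_{u'}(w')\neq b$, and if $s=e$ then $w'\in P_{u'}$. In either case Lemma~\ref{schedule} shows that $d(z,P_{u'})\leq D$ or $h_{u'}(z)\neq b$. By \eqref{beyond}, we get $d(o,z)\geq k-1-D$. Hence $d(fo,[fw',fx])/e$ is eventually bounded away from $0$, and Lemma~\ref{product}(3) completes the proof.
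\end{proof}

\begin{lem}\label{condB}
Every model $f$ satisfies {\rm(B)}.
\end{lem}

\begin{proof}
We use the following consequence of Lemma~\ref{cubes}(1),(2). For any $o,y,x\in\Sigma$,
\begin{equation}\label{shared}
\sqrt N\,d(o,[y,x])\ \geq\sum_{u\,:\,h_u(y)=h_u(x)}|h_u(y)-h_u(o)|.
\end{equation}

If (B) fails, there is a sequence of configurations with $z$ on a trace $\tau'$ from $o$ to $x$, $w\in[o,z]$, $t=d(o,w)\to\infty$ and $\gp{w}{x}{o}=o(t)$. Let $D$ be given by Lemma~\ref{schedule} for $f$. Let $\tau\colon[0,\ell]\to\Sigma$ be the geodesic from $o$ to $z$, with the schedule
\[I_u=\{\,s\mid d(\tau(s),P_u)\leq D\,\}.\]
These sets are intervals because $P_u$ is convex. Apply Lemma~\ref{extend} for the identity model and put $w'=\tau(e)$. By Remark~\ref{transfer}, it suffices to bound $\gp{w'}{x}{o}/e$ away from $0$ along a subsequence.

Suppose first that $e<\ell$ along a subsequence. Let $u$ be finished at time $e$, with $h_u(w')\neq h_u(o)$. Then $d(z,P_u)>D$ and $h_u(z)=h_u(w')\neq h_u(o)$. Lemma~\ref{schedule} gives $h_u(x)=h_u(z)=h_u(w')$. By \eqref{shared}, we have $\sqrt N\,d(o,[w',x])\geq\mu(e)\geq\kappa e$. Lemma~\ref{product}(3) gives the required bound.

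Otherwise we may assume that $e=\ell$, so that $w'=z$. Write $z=\tau'(t')$. Then $t'$ is comparable to $e=d(o,z)$ and tends to infinity. Apply Lemma~\ref{extend} again, this time to the model $f$, the traces $\tau'$ with their $D$--schedules, and the times $t'$. We obtain times $e'$ and a constant $\kappa'$. Put $z'=\tau'(e')$. Every $u$ that is finished for $\tau'$ at time $e'$ satisfies $h_u(z')=h_u(x)$. So $\sqrt N\,d(o,[z',x])\geq\kappa'e'$ by \eqref{shared}, and $\gp{z'}{x}{o}/e'$ is bounded away from $0$ by Lemma~\ref{product}(3). By Remark~\ref{transfer}, with $f'$ the identity, the same is eventually true of $\gp{z}{x}{o}/t'$. This is again the required bound.
\end{proof}

Together the last two lemmas give the following.

\begin{prop}\label{artin}
Every model of a finite index normal subgroup of a right-angled Artin group is aligned.
\end{prop}

\section{Main Theorem}

We now assemble the results of the previous sections, beginning with convex cores.

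\begin{proof}[Proof of part (1)]
Let $(W,S)$ be a Coxeter system with $W$ acting geometrically on $X$. Let $W_T$ be the subgroup generated by $T\subset S$, and let $Q$ be the closed convex hull of an orbit $W_Tp$. Take $g$ and $D$ as in Lemma~\ref{hull}. Given $q\in Q$, choose a vertex $vo_0$ at uniformly bounded distance from $g(q)$. By Lemma~\ref{hull}, there is a uniform constant $D'$ such that $vo_0$ is within $D'$ of every half-space containing $W_To_0$.

Write $v=uv'$, where $u\in W_T$ and $v'$ is the shortest element of $W_Tv$. Word length satisfies $|u'v'|=|u'|+|v'|$ for all $u'\in W_T$ \cite[Section 4.3]{Dav08}. So $uo_0$ lies on a shortest edge path from each point of $W_To_0$ to $vo_0$. Therefore each of the $|v'|$ walls separating $vo_0$ from $uo_0$ separates $vo_0$ from all of $W_To_0$. By Lemma~\ref{chain}, if $v'\neq1$ then some half-space containing $W_To_0$ is at distance at least $|v'|/\lambda^2-2$ from $vo_0$. Thus $|v'|\leq\lambda^2(D'+2)$.

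It follows that $Q$ lies in a bounded neighborhood of $W_Tp$. Since $Q$ is closed and $W_T$--invariant and $X$ is proper, the action of $W_T$ on $Q$ is cocompact.
\end{proof}

For the rest of the section, $G$ acts geometrically on $X$ and $Y$, with base points $p$ and $p'$. Let $\phi\colon X\to Y$ be a quasi-isometry that is $G$--equivariant up to bounded error. By Lemma~\ref{map}, the map $\partial\phi\colon\partial_TX\to\partial_TY$ is continuous and $G$--equivariant.

\begin{prop}\label{subgroup}
Let $P\leq G$ have quasiconvex orbits in $X$ and in $Y$. Suppose that $P$ is a Coxeter group or is commensurable with a right-angled Artin group. Then $\partial\phi$ restricts to a homotopy equivalence $\Lambda(Pp)\to\Lambda(Pp')$. If $P$ is a Coxeter group or has finite index in a right-angled Artin group, then the inverse and the homotopies can be chosen $P$--equivariant.
\end{prop}

\begin{proof}
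In the Coxeter case let $H=P$. In the other case let $H$ be a finite index subgroup of $P$ that is also a finite index normal subgroup of a right-angled Artin group. By Remark~\ref{orbits}, the two actions give models $f\colon\Sigma\to X$ and $f'\colon\Sigma\to Y$, whose images have limit sets $\Lambda(Pp)$ and $\Lambda(Pp')$. They are aligned by Proposition~\ref{coxeter} or Proposition~\ref{artin}. If $g$ is a quasi-inverse of $f$, then $\phi$ is at bounded distance from $f'g$ on $f(\Sigma)$. So the restriction of $\partial\phi$ is $\partial(f'g)$, and Proposition~\ref{criterion} applies.

Under the last hypothesis, $P$ itself acts on $\Sigma$, and $f$ and $f'$ are $P$--equivariant up to bounded error. All the maps and homotopies in Proposition~\ref{criterion} are then $P$--equivariant.
\end{proof}

Taking $P=G$ proves part (2) when $G\in\PP$. It also proves it when $G$ is virtually cyclic, in which case the boundaries have at most two points. So we may assume that $(G,\PP)$ is nonelementary. Its Bowditch boundary $\partial(G,\PP)$ is compact and metrizable. It has countably many parabolic points, one for each infinite coset $gP$ with $P\in\PP$. Every other point $z$ is \emph{conical}: there are $g_n\in G$ and $a\neq b$ such that $g_nz\to a$ and $g_nz'\to b$ for all $z'\neq z$ \cite{Bow12}. We need the following result of Tran.

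\begin{thm}[Main Theorem and Lemma 5.1, \cite{Tra13}]\label{tran}
The orbits in $X$ of the groups $P\in\PP$ are quasiconvex. There is a continuous $G$--equivariant surjection $\pi_X\colon\partial X\to\partial(G,\PP)$, for the cone topology, whose fiber over the parabolic point of $gP$ is $\Lambda(gPp)$ and whose other fibers are single points.
\end{thm}

\begin{lem}\label{fibers}
Each fiber of $\pi_X$ is open in $\partial_TX$.
\end{lem}

\begin{proof}
We first show that $\xi$ is isolated in $\partial_TX$ if $\pi_X(\xi)$ is not parabolic. Take $g_n$, $a$ and $b$ for the conical point $\pi_X(\xi)$. Suppose that $\xi_k\neq\xi$ and $\angle(\xi,\xi_k)\to0$. Put $\eta=\lim_\omega g_n\xi$ and $\eta_k=\lim_\omega g_n\xi_k$. The fiber containing $\xi$ is a single point, so $\pi_X(\eta_k)=b$ for all $k$, while $\pi_X(\eta)=a$. By lower semicontinuity, $\angle(\eta,\eta_k)\leq\angle(\xi,\xi_k)$. Hence $\eta_k\to\eta$, which contradicts the continuity of $\pi_X$.

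Now let $\xi\neq\xi'$ be any two points with $\angle(\xi,\xi')<\pi$. The Tits geodesic between them contains no isolated point, so its image under $\pi_X$ consists of parabolic points. A countable connected metric space is a point. Thus $\xi$ and $\xi'$ lie in the same fiber.
\end{proof}

\begin{proof}[Proof of part (2)]
By Lemma~\ref{fibers}, the spaces $\partial_TX$ and $\partial_TY$ are the topological disjoint unions of the fibers of $\pi_X$ and of $\pi_Y$. We define a map fiber by fiber. Over a nonparabolic point we use the unique map between the two one-point fibers. Over a parabolic point we use $\partial\phi$. The resulting map is $G$--equivariant. By Theorem~\ref{tran} and Proposition~\ref{subgroup} it is a homotopy equivalence on each fiber, and so it is a homotopy equivalence.

Under the additional hypothesis, choose $P$--equivariant inverses and homotopies over the parabolic point of each infinite $P\in\PP$. The stabilizer of this point is $P$, so these choices extend $G$--equivariantly over its orbit.
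\end{proof}

\end{document}
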